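\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Nn}{\mathbf{N}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Flips for log canonical generalized pairs]{A short proof of the existence of flips for log canonical generalized pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

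\begin{abstract}
Hu and Liu recently proved that flips exist for all log canonical generalized pairs. We give a short proof in the same generality. We deduce the theorem from a finite generation statement for valuation ideals, which involves only a $\mathbb Q$-divisor however irrational the nef part may be. The main inputs are the klt minimal model program, Kawamata--Viehweg vanishing, and the canonical bundle formula. Linearly decomposable generalized pairs are not needed, and a trace argument replaces Koll\'ar's gluing theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: introduction}

All varieties are quasi-projective over $\Cc$.

\subsection*{Background}

A generalized pair $(X,B,\Mm)$, in the sense of Birkar and Zhang \cite{BZ16}, is a pair together with a nef $\Rr$-divisor on a birational model of $X$. Its minimal model program reduces to \cite{BCHM10} when it is klt. The log canonical (lc) case is harder. For usual lc pairs, flips were constructed by Birkar \cite{Bir12} and by Hacon and Xu \cite{HX13}. When $\Mm$ is NQC, that is, a positive combination of nef Cartier divisors on some model, they were constructed in \cite{HL23} for $\Qq$-factorial $X$ and in \cite{LX23} in general. Without the NQC condition, \cite{CHLX23} established the cone theorem, the contraction theorem and the canonical bundle formula. Finally, Hu and Liu \cite{HuL26} constructed flips with no additional hypothesis.

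\subsection*{Main results}

We give a simpler proof of the theorem of Hu and Liu. We do not assume that $X$ is $\Qq$-factorial, that $\Mm$ is NQC, or that the contraction is extremal.

\begin{thm}[{cf.\ \cite[Theorem 1.1]{HuL26}}]\label{thm: flip}
Let $(X,B,\Mm)/U$ be an lc generalized pair and $f: X\to Z$ a birational contraction$/U$ such that $-(K_X+B+\Mm_X)$ is ample$/Z$. Then there is a small birational contraction $f^+: X^+\to Z$ such that $K_{X^+}+B^++\Mm_{X^+}$ is $\Rr$-Cartier and ample$/Z$, where $B^+$ is the image of $B$. Moreover, $(X^+,B^+,\Mm)$ is lc.

In particular, every $(K_X+B+\Mm_X)$-flipping contraction$/U$ has a flip.
\end{thm}

As in \cite{HuL26}, the cone and contraction theorems then give the following.

\begin{thm}[{\cite[Theorem 1.2]{HuL26}}]\label{thm: mmp}
A $(K_X+B+\Mm_X)$-MMP$/U$ can be run for every lc generalized pair $(X,B,\Mm)/U$.
\end{thm}

\subsection*{State of the art}

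To our knowledge, \cite{HuL26} contains the only earlier proof in this generality. It introduces linearly decomposable (LD) generalized pairs and extends to them the theory of good minimal models of \cite{Bir12,HX13,Has19}. Table~\ref{tab: comparison} shows what replaces each part of that proof.

\begin{table}[!htbp]
\caption{The two proofs of Theorem \ref{thm: flip}}\label{tab: comparison}
\small
\begin{tabular}{|p{2.9cm}|p{5.4cm}|p{4.9cm}|}
\hline
Task & \cite{HuL26} & This paper\\
\hline
Irrational nef part & LD generalized pairs & A single $\Qq$-divisor $-A$\\
\hline
Fibrations & Iitaka fibrations, toroidal models, special dlt models & Restriction of valuations and one relative MMP\\
\hline
Termination & Difficulty, and termination with scaling for LD pairs & Corners of a convex function\\
\hline
Semi-ampleness & Koll\'ar's gluing theory & Traces of regular functions\\
\hline
\end{tabular}
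\end{table}

Both proofs use \cite{BCHM10} and the canonical bundle formula. We quote no result of \cite{HuL26}, no existence theorem for flips beyond the klt case, and no semi-ampleness theorem for reducible varieties.

\subsection*{Strategy and intermediate results}

We prove a single statement by induction on the dimension. Here and below, $a(P,X,\Delta,\Mm)$ denotes the \emph{log} discrepancy.

\begin{thm}\label{thm: fg}
Let $(X,\Delta,\Mm)/Z$ be an lc generalized pair such that $X\to Z$ is a contraction, $Z$ is affine, and $K_X+\Delta+\Mm_X\sim_{\Rr,Z}0$. Let $P_1,\dots,P_l$ be prime divisors over $X$ with $a(P_i,X,\Delta,\Mm)<1$, and let $a_1,\dots,a_l$ be positive rational numbers. Then the $\Oo(Z)$-algebra
$$\bigoplus_{m\geq 0}\{g\in\Oo(Z)\mid \ord_{P_i}g\geq ma_i\text{ for all }i\}$$
is finitely generated.
\end{thm}

For usual pairs, this follows from \cite[Theorem 1.1]{Bir12} or \cite[Theorem 1.6]{HX13}; see also \cite{Mor20}. For generalized pairs, it is closely related to \cite[Theorem 1.3]{HuL26}. The valuative form has three advantages. The canonical bundle formula reduces it at once to the case where $X\to Z$ is birational. The divisor $A=\sum a_iP_i$ is rational, so nothing has to be decomposed. Finally, sections of $-mA$ are regular functions, which are easy to glue.

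\begin{rem}
Our subject is the existence of flips and of the minimal model program. We do not reprove the further results on good minimal models and on the structure of generalized pairs in \cite[Theorems 1.3--1.5]{HuL26}.
\end{rem}

\subsection*{Sketch of the proof}

We reduce to a $\Qq$-factorial dlt generalized pair $(Y,B,\Mm)$, birational over $Z$, with $K_Y+B+\Mm_Y\sim_{\Rr,Z}-A$. We then make $-A$ nef, and show that it is semi-ample. This outline is that of \cite{Bir12,HX13}.

\smallskip

\noindent\emph{(a) Nefness.} As in \cite{Has19,HuL26}, we choose the scaling so that every step of the MMP meets $\lfloor B\rfloor$. It then suffices to prove special termination. We follow the induction on strata of \cite{Fuj07}, and we take from \cite[Lemma 6.1]{HuL26} and \cite{Hu25} the idea of bounding local Cartier indices by log discrepancies. Eventually, each flip that meets a stratum produces a corner of a convex function at its scaling number. By induction, this function is affine near $0$. The proof of the last fact uses the length of extremal rays in the manner of \cite[Theorem 1.9]{Bir12}.

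\smallskip

\noindent\emph{(b) Semi-ampleness.} By vanishing, it suffices to construct sections on $\lfloor B\rfloor$. We build them over the images $T\subset Z$ of the strata, in order of dimension. We extend a given section to one stratum over $T$, and average its conjugates over $\Cc(T)$. The result is a rational function on $T$, so it is automatically compatible on all strata over $T$. This is modeled on Fujino's admissible sections \cite{Fuj00}, with a finite field extension in place of the pluricanonical representation. For usual pairs, other ways to avoid Koll\'ar's gluing theory appear in \cite{FG14,Lan26}.

\subsection*{Structure of the paper}

Section~\ref{sec: preliminaries} states the results that we quote. Section~\ref{sec: models} draws three consequences from the induction hypothesis. Sections~\ref{sec: termination} and~\ref{sec: gluing} carry out (a) and (b). Theorem~\ref{thm: fg} is proved in Section~\ref{sec: fg}, and Theorems~\ref{thm: flip} and~\ref{thm: mmp} in Section~\ref{sec: mmp}.

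\section{Preliminaries}\label{sec: preliminaries}

Our terminology is that of \cite{KM98,BCHM10,BZ16}. A \emph{contraction} is a projective morphism $h: X\to Z$ of normal varieties with $h_*\Oo_X=\Oo_Z$. A divisor or subvariety is \emph{vertical}$/Z$ if its support does not dominate $Z$. If $P$ is a prime divisor over $X$ and $D$ is $\Rr$-Cartier, then $\mult_PD$ is the coefficient of $P$ in the pullback of $D$.

\subsection{Generalized pairs}

A \emph{generalized pair} $(X,B,\Mm)/U$ consists of a projective morphism $X\to U$ of normal varieties, an $\Rr$-divisor $B\geq0$, and a b-divisor $\Mm$ that descends to a nef$/U$ $\Rr$-divisor on some projective birational model of $X$, such that $K_X+B+\Mm_X$ is $\Rr$-Cartier. Log resolutions $\mu: V\to X$ are chosen so that $\Mm$ descends to $V$. We write
$$K_V+B_V+\Mm_V=\mu^*(K_X+B+\Mm_X),\qquad a(P,X,B,\Mm):=1-\mult_PB_V.$$
The generalized pair is \emph{lc} (resp.\ \emph{klt}) if these numbers are always $\geq0$ (resp.\ $>0$). In the lc case, an \emph{lc place} is a divisor with log discrepancy $0$, and its image in $X$ is an \emph{lc center}. The reduced union of the lc centers is $\Nklt(X,B,\Mm)$. An lc generalized pair is \emph{dlt} if, near the generic point of each lc center, $(X,B)$ is log smooth and $\Mm$ descends to $X$.

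Two birational generalized pairs with the same nef part are \emph{crepant} if their log discrepancies agree. If $K_X+B+\Mm_X\sim_{\Rr,U}0$, then by the negativity lemma any birational map$/U$ that extracts no divisor is crepant. This does not require $B\geq0$.

The next two lemmas are standard; see \cite[Section 4]{BZ16} and \cite[Sections 2 and 3]{HL22}.

\begin{lem}\label{lem: dlt}
Let $(X,B,\Mm)/U$ be an lc generalized pair.
\begin{enumerate}
\item Given finitely many prime divisors over $X$ of log discrepancy $<1$, there is a crepant birational contraction from a $\Qq$-factorial dlt generalized pair on which they all appear, and whose other exceptional divisors are lc places.
\item Suppose that $(X,B,\Mm)$ is $\Qq$-factorial dlt. Then $(X,B')$ and $(X,B',\Mm)$ are dlt for $0\leq B'\leq B$. The lc centers are the irreducible components of intersections of components of $\lfloor B\rfloor$, and we call them \emph{strata}. Each stratum $S$ is normal, and adjunction gives a dlt generalized pair $(S,B_S,\Mm^S)/U$ with
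$$K_S+B_S+\Mm^S_S=(K_X+B+\Mm_X)|_S,$$
whose lc centers are the strata properly contained in $S$. If $A\geq0$ and $(X,B+A,\Mm)$ is lc, then $\Supp A$ contains no stratum and $(S,B_S+A|_S,\Mm^S)$ is lc.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem: perturb}
Let $(X,B,\Mm)/Z$ be a $\Qq$-factorial dlt generalized pair.
\begin{enumerate}
\item If it is klt and $X\to Z$ is birational, then $(X,B+M')$ is a klt pair for some $0\leq M'\sim_{\Rr,Z}\Mm_X$.
\item If $G$ is ample$/Z$, then $B+\Mm_X+G\sim_{\Rr,Z}\Theta$ for a klt pair $(X,\Theta)$ with $\Theta$ big$/Z$.
\item The steps of a $(K_X+B+\Mm_X)$-MMP$/Z$ preserve the $\Qq$-factorial dlt property. If $K_X+B+\Mm_X$ is pseudo-effective$/Z$, then after finitely many steps of an MMP with scaling of an ample divisor, it is a limit of movable$/Z$ $\Rr$-divisors.
\end{enumerate}
\end{lem}

Let $(X,\Theta)$ be a $\Qq$-factorial klt pair, projective over $Z$, with $\Theta$ big$/Z$. We use the following facts from \cite[Theorem 1.2, Corollary 1.4.2, Theorems 3.8.1 and 3.9.1]{BCHM10}.
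\begin{itemize}
\item If $C\geq0$, $(X,\Theta+C)$ is klt, and $K_X+\Theta+C$ is nef$/Z$, then the $(K_X+\Theta)$-MMP$/Z$ with scaling of $C$ exists and terminates. In particular, some MMP ends with a minimal model if $K_X+\Theta$ is pseudo-effective$/Z$.
\item If $K_X+\Theta$ is nef$/Z$, then it is semi-ample$/Z$.
\item Each negative extremal ray contains a curve $\ell$ with $-(K_X+\Theta)\cdot\ell\leq2\dim X$.
\end{itemize}
When $X\to Z$ is birational, every divisor is big$/Z$.

\subsection{Relative Nakayama--Zariski decomposition}

Let $X$ be normal and projective over an affine variety $T$, let $D$ be a pseudo-effective$/T$ $\Rr$-Cartier $\Rr$-divisor, and let $G$ be ample. For a prime divisor $P$ over $X$, set
$$\sigma_P(D):=\lim_{\epsilon\to0^+}\inf\{\mult_PD'\mid 0\leq D'\sim_{\Rr}D+\epsilon G\};$$
see \cite[Chapter III]{Nak04} and \cite[Section 3]{LX25}. This depends only on the numerical class of $D$ over $T$, is homogeneous in $D$, vanishes when $D$ is nef$/T$, and equals $\lim_{\epsilon\to0^+}\sigma_P(D+\epsilon G)$. It also vanishes when $P$ lies on $X$ and $D$ is a limit of movable$/T$ $\Rr$-divisors. If $q$ is a birational contraction onto $X$ and $E\geq0$ is $\Rr$-Cartier and $q$-exceptional, then
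\begin{equation}\label{equ: sigma}
\sigma_P(q^*D+E)=\sigma_P(D)+\mult_PE.
\end{equation}

Given a contraction $X\to Z$, a vertical$/Z$ divisor $N$ is \emph{very exceptional}$/Z$ if every prime divisor on $Z$ is the image of a prime divisor on $X$ that is not a component of $N$. We need Shokurov's form of the negativity lemma.

\begin{lem}[{\cite[Lemma 3.3]{Bir12}}]\label{lem: negativity}
An effective $\Rr$-Cartier $\Rr$-divisor that is very exceptional$/Z$ and is a limit of movable$/Z$ $\Rr$-divisors is zero.
\end{lem}

\subsection{Non-klt loci}

Let $p: D\to\Sigma$ be a proper surjection of reduced schemes of finite type, with $\Sigma$ seminormal. A regular function $u$ on $D$ that is constant on the fibers descends to $\Sigma$, because the image of $(p,u)$ in $\Sigma\times\mathbb A^1$ is finite and bijective over $\Sigma$. Hence $p_*\Oo_D=\Oo_\Sigma$ if the fibers are connected. Likewise, sections of a line bundle on the components of $\Sigma$ glue if they agree at all common points.

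The following is the usual proof of the Koll\'ar--Shokurov connectedness lemma.

\begin{lem}\label{lem: nklt}
Let $(X,B,\Mm)/Z$ be lc, $\Sigma:=\Nklt(X,B,\Mm)$, and $\mu: V\to X$ a log resolution.
\begin{enumerate}
\item $\Sigma$ is seminormal, and $B_V^{=1}\to\Sigma$ has connected fibers.
\item Suppose that $X\to Z$ is birational and $Z$ is affine. If $L$ is Cartier and $L-(K_X+B+\Mm_X)$ is nef$/Z$, then $H^0(X,L)\to H^0(\Sigma,L|_\Sigma)$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\lfloor B_V\rfloor=D-E$, where $D=B_V^{=1}$ and $E\geq0$ is exceptional$/X$. For any Cartier divisor $L$,
$$\mu^*L+E-D-(K_V+\{B_V\})=\mu^*\bigl(L-(K_X+B+\Mm_X)\bigr)+\Mm_V.$$
This is nef and big over $X$, so $R^1\mu_*\Oo_V(E-D)=0$ by Kawamata--Viehweg vanishing. Thus $\Oo_X=\mu_*\Oo_V(E)\to\mu_*\Oo_D(E)$ is surjective. It factors through $\Oo_\Sigma\subset\mu_*\Oo_D\subset\mu_*\Oo_D(E)$, so these three sheaves coincide. Since $D$ is seminormal, (1) follows. In (2), the displayed divisor is nef and big over $Z$. Hence $H^1(V,\mu^*L+E-D)=0$, which gives the surjectivity.
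\end{proof}

\subsection{The canonical bundle formula}

Let $X\to Z$ be a contraction and $P$ a vertical$/Z$ prime divisor over $X$. Then $\ord_P|_{\Cc(Z)}=r_P\ord_Q$ for a positive integer $r_P$ and a prime divisor $Q$ over $Z$. We say that $P$ \emph{lies over} $Q$.

\begin{thm}[{\cite[Theorem 11.4.4]{CHLX23}; see also \cite[Theorem 1.3]{Has26}}]\label{thm: cbf}
Let $(X,B,\Mm)/Z$ be lc, where $h: X\to Z$ is a contraction and $K_X+B+\Mm_X\sim_{\Rr,Z}0$. Then there is an lc generalized pair $(Z,B_Z,\Nn)/Z$ with $K_X+B+\Mm_X\sim_{\Rr}h^*(K_Z+B_Z+\Nn_Z)$ such that, for every prime divisor $Q$ over $Z$,
\begin{equation}\label{equ: cbf}
a(Q,Z,B_Z,\Nn)=\min\{a(P,X,B,\Mm)/r_P\mid P\text{ lies over }Q\}.
\end{equation}
\end{thm}

Formula \eqref{equ: cbf} restates the definition of the discriminant by lc thresholds. It shows that $\Nklt(Z,B_Z,\Nn)$ is the union of the images of the vertical$/Z$ lc centers.

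\section{Models in lower dimension}\label{sec: models}

\emph{In Sections \ref{sec: models}--\ref{sec: gluing}, we fix $d\geq1$ and assume Theorem \ref{thm: fg} for $\dim X<d$.}

This section converts that assumption into a good minimal model, by the method of \cite[Section 3]{Bir12}, and gives two applications.

\subsection{From finite generation to a good minimal model}

\begin{setup}\label{setup: fibration}
Let $(S,B+A,\Mm)/T$ be an lc generalized pair such that
\begin{itemize}
\item $\dim S<d$, $h: S\to T$ is a contraction, and $T$ is affine,
\item $B\geq0$, and $A\geq0$ is a vertical$/T$ $\Qq$-Cartier $\Qq$-divisor, and
\item $K_S+B+A+\Mm_S\sim_{\Rr,T}0$.
\end{itemize}
The components of $A$ have log discrepancy $<1$, so the section ring of $-A$ is finitely generated by Theorem \ref{thm: fg}. Choose $k>0$ such that $kA$ is Cartier and the non-zero ideal $I:=H^0(S,-kA)\subset\Oo(T)$ satisfies $I^m=H^0(S,-mkA)$ for all $m>0$. The blow-up $T^+\to T$ of $I$ is normal. Write $I\Oo_{T^+}=\Oo_{T^+}(kH)$. Then $H$ is ample, $H\leq0$, and $\Supp H$ is the preimage of $h(\Supp A)$.

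Take a log resolution $\mu: V\to S$ such that the induced map $\psi: V\to T^+$ is a morphism. Let $\Gamma$ be the sum of $\mu^{-1}_*B$, the exceptional lc places of $(S,B,\Mm)$, and $1-\eta$ times the other exceptional divisors, where $0<\eta\ll1$. Then
$$K_V+\Gamma+\Mm_V=\mu^*(K_S+B+\Mm_S)+E\sim_{\Rr,T}-\mu^*A+E,$$
where $E\geq0$, and the components of $E$ are exactly the exceptional divisors that are not lc places of $(S,B,\Mm)$.
\end{setup}

\begin{lem}\label{lem: model}
In Setup \ref{setup: fibration}, there is a finite sequence $\phi: V\dashrightarrow S'$ of steps of a $(K_V+\Gamma+\Mm_V)$-MMP$/T^+$ with the following properties. Here $\Gamma':=\phi_*\Gamma$, $A':=\phi_*\mu^{-1}_*A$, and $\psi': S'\to T^+$ is the induced morphism.
\begin{enumerate}
\item $\phi_*(-\mu^*A+E)=-A'=\psi'^*H$.
\item $(S',\Gamma'+A',\Mm)$ is crepant to $(S,B+A,\Mm)$.
\end{enumerate}
Moreover, if $-A$ is nef$/T$, then it is semi-ample.
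\end{lem}

\begin{proof}
Since $I\Oo_V\subset\Oo_V(-k\mu^*A)$, we have $-\mu^*A+E=\psi^*H+N$ with $N\geq E$. By Lemma \ref{lem: perturb}(3), we may choose $\phi$ so that $N':=\phi_*N$ is a limit of movable$/T^+$ $\Rr$-divisors. We claim that $N'$ is very exceptional$/T^+$.

Over a small affine open subset of $T$ we have $N=E$. There, \eqref{equ: sigma} gives $\sigma_P(N)>0$ for each component $P$ of $N$, and $\sigma_P(N')=\sigma_P(N)$ if $P$ is not contracted. So these components are all contracted, and $N'$ is vertical. If $N'$ contained all prime divisors dominating some prime divisor of $T^+$, then $\psi'_*\Oo_{S'}(\lfloor nN'\rfloor)\supsetneq\Oo_{T^+}$ for some $n>0$. As $H$ is ample, for $m\gg0$ we would get
$$H^0(T^+,mkH)\subsetneq H^0\bigl(S',\lfloor mk(\psi'^*H+N')\rfloor\bigr)=H^0\bigl(V,\lfloor mk(-\mu^*A+E)\rfloor\bigr)=I^m.$$
This contradicts $I^m\subset H^0(T^+,mkH)$ and proves the claim.

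By Lemma \ref{lem: negativity}, $N'=0$, and hence $\phi_*E=0$. Since $(S,B+A,\Mm)$ is lc, every exceptional component of $\mu^*A$ is a component of $E$. This gives (1). Pushing forward $K_V+\Gamma+\mu^*A-E+\Mm_V\sim_{\Rr,T}0$ gives (2).

Finally, let $p$ and $q$ be the maps from a common resolution to $V$ and $S'$. Since $\phi$ is $N$-negative and $N'=0$, the divisor $p^*N$ is $q$-exceptional. If $-A$ is nef$/T$, then $p^*(N-E)=p^*(-\mu^*A-\psi^*H)$ is effective, $q$-exceptional and $q$-nef. It is therefore zero, so $-\mu^*A=\psi^*H$.
\end{proof}

\subsection{Connectedness}

The next lemma is a case of the connectedness principle of \cite{Bir20,FS23}. We derive it from Lemma \ref{lem: model}.

\begin{lem}\label{lem: connected}
Let $(S,B,\Mm)/T$ be lc, where $\dim S<d$, $h: S\to T$ is a contraction, and $K_S+B+\Mm_S\sim_{\Rr,T}0$. If the fiber over a closed point $t$ meets a vertical$/T$ lc center, then $\Nklt(S,B,\Mm)\cap h^{-1}(t)$ is connected.
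\end{lem}

\begin{proof}
By Lemma \ref{lem: nklt}(1), applied on a common log resolution, the conclusion does not depend on the crepant model over $T$. By Lemma \ref{lem: dlt}(1), we may thus assume that $T$ is affine, $S$ is $\Qq$-factorial, and $t\in h(A)$ for a vertical component $A$ of $\lfloor B\rfloor$. Apply Lemma \ref{lem: model} to $(S,(B-A)+A,\Mm)$. On the crepant model $S'$, the divisor $A'=-\psi'^*H$ lies in the non-klt locus and contains the whole fiber over $t$. That fiber is connected.
\end{proof}

\subsection{Linearity near the origin}

\begin{lem}\label{lem: linear}
In Setup \ref{setup: fibration}, let $C\geq0$ be a $\Qq$-Cartier $\Qq$-divisor whose support contains no lc center of $(S,B,\Mm)$. Then there is $t_0>0$ such that, for every prime divisor $P$ over $S$, the function $t\mapsto\sigma_P(-A+tC)$ is affine on $(0,t_0]$.
\end{lem}

\begin{proof}
Take $\phi$ as in Lemma \ref{lem: model} and set $C':=\phi_*\mu^*C$. Choose $\tau>0$ so small that, for $0\leq t\leq\tau$, the generalized pair $(V,\Gamma+t\mu^*C,\Mm)$ is dlt and $\phi$ is a sequence of steps of an MMP for it. By \eqref{equ: sigma}, the difference $\sigma_P(-A+tC)-\sigma_P(\psi'^*H+tC')$ is affine on $[0,\tau]$. By homogeneity, it is therefore enough to show that
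$$\sigma_P(\alpha\psi'^*H+\tau C')\quad\text{is independent of }\alpha\geq1+2dk.$$

Let $G$ be an ample $\Rr$-divisor on $S'$. By Lemma \ref{lem: perturb}(2), there is a klt pair $(S',\Theta)$ with $\Theta$ big$/T$ and
$$K_{S'}+\Theta\sim_{\Rr,T}\psi'^*H+\tau C'+G.$$
Let $(S'',\Theta'')$ be a minimal model over $T^+$, and let $H''$ be the pullback of $H$ to $S''$. A $(K_{S''}+\Theta'')$-negative extremal ray over $T$ contains a curve $\ell$ with $(K_{S''}+\Theta'')\cdot\ell\geq-2d$. This curve is not contracted in $T^+$, so $H''\cdot\ell\geq1/k$. Hence $K_{S''}+\Theta''+(\alpha-1)H''$ is nef$/T$ for $\alpha\geq1+2dk$. For these $\alpha$, \eqref{equ: sigma} gives, on a common resolution,
$$\sigma_P(\alpha\psi'^*H+\tau C'+G)=\mult_P\bigl(p^*(K_{S'}+\Theta)-q^*(K_{S''}+\Theta'')\bigr).$$
The right side does not involve $\alpha$. Now replace $G$ with $\epsilon G$ and let $\epsilon\to0$.
\end{proof}

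\section{Special termination}\label{sec: termination}

In this section we prove special termination in the following situation, which is also that of Section \ref{sec: gluing}.

\begin{setup}\label{setup: birational}
Let $\pi: Y\to Z$ be a birational contraction onto an affine variety of dimension $d$. Let $(Y,B,\Mm)/Z$ be $\Qq$-factorial dlt, and let $A\geq0$ be a $\Qq$-divisor such that $(Y,B+A,\Mm)$ is lc and
$$K_Y+B+\Mm_Y\sim_{\Rr,Z}-A.$$
\end{setup}

These conditions are preserved by a $(K_Y+B+\Mm_Y)$-MMP$/Z$. Let $S$ be a stratum with Stein factorization $S\to\widetilde T\to Z$. By Lemma \ref{lem: dlt}(2), $(S,B_S+A|_S,\Mm^S)/\widetilde T$ is as in Setup \ref{setup: fibration}, provided that $A|_S$ is vertical$/\widetilde T$.

We begin with the index bound that underlies \cite[Lemma 6.1]{HuL26}.

\begin{lem}\label{lem: index}
Let $S$ be a stratum of a $\Qq$-factorial dlt generalized pair $(Y,B,\Mm)$, and $P$ a prime divisor on $S$. If a Weil divisor on $Y$ has Cartier index $r$ at the generic point of $P$, then $a(P,S,B_S,\Mm^S)\leq1/r$.
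\end{lem}

\begin{proof}
Discarding $\Mm$ and the components of $B$ that do not contain $S$ can only decrease $B_S$. So we may assume that $\Mm=0$ and that $S$ is a stratum of smallest dimension. Shrink $Y$ around a general point of $P$, and let $\rho:\widetilde Y\to Y$ be the index one cover of the given divisor \cite[Definition 5.19]{KM98}. It has degree $r$, and it has one point over each general point of $P$. It is \'etale over the smooth locus, which contains the generic point of $S$.

By \cite[Proposition 5.20]{KM98}, $(\widetilde Y,\rho^*B)$ is lc and the components of $\rho^{-1}(S)$ are lc centers of smallest dimension. They are therefore normal and pairwise disjoint \cite[Theorem 9.1]{Fuj11}. Each of them maps onto $S$, so there is only one, say $\widetilde S$. Thus $\widetilde S\to S$ has degree $r$ and is totally ramified along a prime divisor $\widetilde P$ over $P$. Adjunction gives $K_{\widetilde S}+B_{\widetilde S}=\rho^*(K_S+B_S)$ with $B_{\widetilde S}\geq0$. By the Hurwitz formula,
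$r\cdot a(P,S,B_S)=a(\widetilde P,\widetilde S,B_{\widetilde S})\leq1$.
\end{proof}

\begin{prop}\label{prop: termination}
In Setup \ref{setup: birational}, let $C\geq0$ be a $\Qq$-divisor whose support contains no stratum. Let $Y=Y_1\dashrightarrow Y_2\dashrightarrow\cdots$ be an infinite $(K_Y+B+\Mm_Y)$-MMP$/Z$ with scaling of $C$, whose scaling numbers $\lambda_i>0$ tend to $0$. Then, for $i\gg0$, the $i$-th step is a flip whose flipping locus is disjoint from the image of $\lfloor B\rfloor$.
\end{prop}

\begin{proof}
A subscript $i$ denotes images on $Y_i$. We may discard finitely many steps at any time.

\medskip

\noindent\textbf{Step 1.} We restrict the MMP to a stratum.

Log discrepancies do not decrease, and a stratum contained in a flipping locus does not survive the flip. So we may assume that every step is a flip and that no flipping locus contains a stratum. The strata of the various $Y_i$ then correspond birationally. Let $S_i\subset Y_i$ be corresponding strata. We show by induction on $\dim S_1$ that $S_i$ is disjoint from the flipping locus for $i\gg0$. This is clear in dimension $0$. We may thus assume that every flip is an isomorphism near $\lfloor B_{S_i}\rfloor$.

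For a prime divisor $P$ over $S_1$, put
$$m_i(P):=\mult_P(A_i|_{S_i}),\qquad a_i(P):=a(P,S_i,B_{S_i},\Mm^S).$$
The generalized pairs $(Y_i,B_i+A_i,\Mm)$ are crepant, so adjunction gives
$$\delta_i(P):=m_{i+1}(P)-m_i(P)=a_{i+1}(P)-a_i(P).$$
Let $p$ and $q$ be the projections from the normalized graph of the $i$-th flip. The divisor $q^*A_{i+1}-p^*A_i$ is exceptional and anti-ample over the base of the flip. So it is effective, and its support is the whole preimage of the flipping locus. Hence $\delta_i(P)\geq0$, and $\delta_i(P)>0$ exactly when the center of $P$ on $S_i$ lies in the flipping locus.

\medskip

\noindent\textbf{Step 2.} We show that there are only finitely many pairs $(i,P)$ such that $P$ is a divisor on $S_{i+1}$ and $\delta_i(P)>0$.

For such a pair, $a_1(P)\leq a_i(P)<a_{i+1}(P)\leq1$. The center of $P$ on $S_1$ is not contained in $\lfloor B_{S_1}\rfloor$, since all the flips are isomorphisms near that set. Away from it, $(S_1,B_{S_1},\Mm^S)$ is klt. So $a_1(P)>0$, and only finitely many $P$ occur, by \cite[Proposition 2.36]{KM98} applied on a log resolution.

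Fix such a $P$, and fix $n>0$ with $nA$ integral. By Lemma \ref{lem: index}, the Cartier index of $nA_{i+1}$ at the generic point of $P$ is at most $1/a_1(P)$. So the denominator of $m_{i+1}(P)$ is bounded independently of $i$. Also $0\leq m_{i+1}(P)\leq m_1(P)+1$. Since the sequence $m_j(P)$ is non-decreasing and $\delta_i(P)>0$, only finitely many $i$ occur.

We may now assume that there is no such pair. A divisor $P$ on $S_i$, with $i>1$, then has $\delta_{i-1}(P)=0$, so it is also a divisor on $S_{i-1}$. Repeating this, we get
\begin{equation}\label{equ: exceptional}
\delta_j(P)=0\quad\text{whenever $P$ is a divisor on $S_i$ and $j<i$}.
\end{equation}

\medskip

\noindent\textbf{Step 3.} We compute $\sigma_P$ and conclude.

Set $D_i(t):=(-A_i+tC_i)|_{S_i}$. The $j$-th flip is $(-A_j+\lambda_jC_j)$-trivial, so
$$\mult_PD_j(t)-\mult_PD_{j+1}(t)=(1-t/\lambda_j)\,\delta_j(P).$$
Let $\lambda_i\leq t\leq\lambda_{i-1}$. Then $D_i(t)$ is nef$/Z$. On a common resolution, the pullback of $D_1(t)$ minus that of $D_i(t)$ is effective, and it is exceptional$/S_i$ by \eqref{equ: exceptional}. Hence, for $0<t\leq\lambda_1$, the divisor $D_1(t)$ is pseudo-effective over the Stein factorization $\widetilde T$ of $S_1\to Z$, and \eqref{equ: sigma} gives
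\begin{equation}\label{equ: corners}
\sigma_P(D_1(t))=\sum_{j\geq1}\max\{0,1-t/\lambda_j\}\,\delta_j(P).
\end{equation}

Letting $t\to0$, we see that $-A_1|_{S_1}$ is pseudo-effective$/\widetilde T$, so $A_1|_{S_1}$ is vertical$/\widetilde T$. By Lemma \ref{lem: linear}, the function \eqref{equ: corners} is affine on an interval $(0,t_0]\subset(0,\lambda_1]$ that is independent of $P$. Every summand is convex, and the $j$-th has a corner at $\lambda_j$ unless $\delta_j(P)=0$. So if $\lambda_j<t_0$, then $\delta_j(P)=0$ for all $P$. By Step 1, $S_j$ is then disjoint from the flipping locus.
\end{proof}

\section{Gluing by traces}\label{sec: gluing}

This section is devoted to the following statement.

\begin{prop}\label{prop: gluing}
In Setup \ref{setup: birational}, suppose that $-A$ is nef$/Z$. Then the stable base locus of $-A$ is disjoint from $W:=\lfloor B\rfloor$.
\end{prop}

We keep these hypotheses for the whole section. A \emph{center} is the image $\pi(S)\subset Z$ of a stratum $S$. When $mA$ is Cartier, we write
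$$R_m(S):=H^0(S,-mA|_S)\subset\Oo(S).$$
No stratum lies in $\Supp A$, so restricting such a section to a smaller stratum is the same as restricting it as a function. We record two facts.

First, $\Supp A$ is a union of fibers of $\pi$, because $-A$ is nef$/Z$ \cite[Lemma 3.39]{KM98}. So every center meets $Z^0:=Z\setminus\pi(\Supp A)$. By Lemma \ref{lem: model}, $-A|_S$ is semi-ample for every stratum $S$. We denote the associated contraction$/Z$ by $h_S: S\to T_S^+$.

Second, Lemma \ref{lem: nklt}(2) with $L=0$ shows that $\Oo_Z\to\pi_*\Oo_W$ is surjective on $Z^0$. Hence
\begin{equation}\label{equ: W connected}
\text{the geometric fibers of $W\to Z$ over $Z^0$ are connected.}
\end{equation}

\subsection{Strata meeting a fiber}

The argument for the next lemma is Koll\'ar's; compare \cite[Theorem 4.40 and Corollary 4.42]{Kol13}.

\begin{lem}\label{lem: chain}
Let $T'$ be a center, $z\in T'\cap Z^0$ a closed point, and $S$ a stratum. Then every connected component of $S\cap\pi^{-1}(z)$ meets a stratum $S'\subset S$ with $\pi(S')\subset T'$.
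\end{lem}

\begin{proof}
Consider the finitely many pairs $(S,\Phi)$, where $S$ is a stratum or $Y$, and $\Phi$ is a connected component of $S\cap\pi^{-1}(z)$. Order them by inclusion. Call a pair \emph{good} if it satisfies the conclusion. The pair $(Y,\pi^{-1}(z))$ is good, and a pair containing a good pair is good. It suffices to prove, by induction on $\dim S$, that every pair contained in a good pair $(S,\Phi)$ is good.

This is clear if $\pi(S)\subset T'$. Otherwise, $\Phi$ meets a stratum $S'\subsetneq S$ with $\pi(S')\subset T'$, and this stratum does not dominate $\pi(S)$. Then $\lfloor B_S\rfloor\cap\Phi$ is connected. For $S=Y$ and $B_Y=B$, this is \eqref{equ: W connected}. For $S\neq Y$, it is Lemma \ref{lem: connected}, applied over $Z^0$ to the Stein factorization of $S\to Z$.

This connected set is the union of the closed sets $\Phi_1$ with $(S_1,\Phi_1)\subsetneq(S,\Phi)$, and one of these pairs is good. If two such sets meet at a point, then the smallest stratum through that point gives a pair contained in both pairs. By induction, one of the two is good if and only if the other is. So all of them are good.
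\end{proof}

\subsection{Conjugates of a section}

Let $\Kk$ be the algebraically closed field of Puiseux series over $\Cc$. An \emph{arc} is a point with values in its valuation ring. If $A$ is locally $\frac1m\operatorname{div}(s)$, we set $\ord_\gamma A:=\frac1m\ord s(\gamma)$ for an arc $\gamma$.

\begin{lem}\label{lem: arcs}
If $\gamma$ is an arc on $W$ that is not contained in $\Supp A$, then $\ord_\gamma A$ depends only on $\pi\circ\gamma$.
\end{lem}

\begin{proof}
Let $z\in Z^0(\Kk)$ be the generic point of $\pi\circ\gamma$. By properness, the arcs on $W$ over $\pi\circ\gamma$ are the $\Kk$-points of the fiber $W_z$. Let $S$ be a stratum, and choose $m$ such that $-mA|_S$ is globally generated. For $\gamma'\in S_z(\Kk)$,
$$m\ord_{\gamma'}A=\min\{\ord g(\gamma')\mid g\in R_m(S)\}.$$
Each $g$ is a regular function, so it is constant on every connected component of the proper $\Kk$-scheme $S_z$. Therefore, so is $\ord_{\gamma'}A$. These components, for all $S$, form a finite closed cover of $W_z$, and $W_z$ is connected by \eqref{equ: W connected}.
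\end{proof}

\begin{lem}\label{lem: trace}
Let $S$ and $S_1$ be strata, possibly equal, with the same center $T$. Let $g\in R_m(S)$, and let
$$\chi(x)=x^e-c_1x^{e-1}+\dots+(-1)^ec_e$$
be the minimal polynomial of $g$ over $\Cc(T)$.
\begin{enumerate}
\item The pullback of $c_j$ to $S_1$ belongs to $R_{jm}(S_1)$.
\item Let $T'\subsetneq T$ be a center and $u\in\Cc(T')$. Suppose that $g|_{S'}=\pi^*u$ for every stratum $S'\subset S$ with center $T'$. Then the pullback of $c_j$ to $S_1$ restricts to $\binom ej\pi^*u^j$ on every stratum $S_1'\subset S_1$ with center $T'$.
\end{enumerate}
\end{lem}

\begin{proof}
Both strata map to the normalization $T^\nu$ of $T$. Since $g$ is integral over $\Oo(T)$, the $c_j$ are regular on $T^\nu$. The proper morphism $S\to T^\nu\times\mathbb A^1$ defined by $g$ maps onto the irreducible hypersurface $\chi=0$. So if $y_1$ is a point of $S_1$ with values in $\Cc$ or $\Kk$, then
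\begin{equation}\label{equ: roots}
\text{every root of $\chi$ at $y_1$ equals $g(y)$ for a point $y$ of $S$ with $\pi(y)=\pi(y_1)$.}
\end{equation}

(1) Let $Q$ be a prime divisor on $S_1$, and $\gamma_1$ an arc on $S_1$ transversal to $Q$ at a general point. By \eqref{equ: roots} and properness, each root of $\chi$ at $\gamma_1$ is $g(\gamma)$ for an arc $\gamma$ on $S$ with $\pi\circ\gamma=\pi\circ\gamma_1$. By Lemma \ref{lem: arcs},
$$\ord g(\gamma)\geq m\ord_\gamma A=m\ord_{\gamma_1}A=m\mult_Q(A|_{S_1}).$$
As $c_j(\gamma_1)$ is the $j$-th elementary symmetric function of the roots, we get $\ord_Qc_j\geq jm\mult_Q(A|_{S_1})$.

(2) Let $y_1\in S_1'$ be a general closed point and $z:=\pi(y_1)$. Then $z\in Z^0$, the function $u$ is regular at $z$, and $z$ lies in no center properly contained in $T'$. By Lemma \ref{lem: chain}, every connected component of $S\cap\pi^{-1}(z)$ meets a stratum $S'\subset S$ with center $T'$. So $g$ takes the constant value $u(z)$ on $S\cap\pi^{-1}(z)$. By \eqref{equ: roots}, all roots of $\chi$ at $y_1$ equal $u(z)$.
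\end{proof}

\subsection{Construction of sections}

\begin{proof}[Proof of Proposition \ref{prop: gluing}]
An \emph{admissible family} of degree $m$ and level $n$ is a choice of $u_T\in\Cc(T)$, for every center $T$ of dimension $\leq n$, with the following property. For all strata $S'\subset S$ with $\dim\pi(S)\leq n$,
$$u_S:=(\pi|_S)^*u_{\pi(S)}\in R_m(S)\qquad\text{and}\qquad u_S|_{S'}=u_{S'}.$$
The empty family has level $-1$. We call a family of level $d-1$ \emph{complete}. We only use degrees $m>0$ for which $mA$ is Cartier and each $\Oo_S(-mA|_S)$ is the pullback of an ample line bundle on $T_S^+$.

Since $W$ is seminormal, a complete family defines a section of $\Oo_Y(-mA)|_W$. It lifts to $Y$ by Lemma \ref{lem: nklt}(2), because $-mA-(K_Y+B+\Mm_Y)\sim_{\Rr,Z}-(m-1)A$ is nef$/Z$. It remains to find, for each closed point of $W$, a complete family whose section does not vanish there.

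\medskip

\noindent\textbf{Step 1.} We show that, for all sufficiently divisible $m$, every admissible family of degree $m$ and level $n-1$ extends to level $n$. It then extends to a complete family.

The centers $T$ of dimension $n$ can be treated separately, since none contains another. Let $S$ be minimal among the strata with center $T$. Then $D:=\lfloor B_S\rfloor$ is a union of strata whose centers have dimension $<n$. As $D$ is seminormal, the given family defines a section of $\Oo_S(-mA|_S)$ on $D$.

We have $K_S+B_S+\Mm^S_S\sim_{\Rr,T_S^+}0$, and $D$ is vertical$/T_S^+$. By Lemma \ref{lem: connected}, $D\to h_S(D)$ has connected fibers. By Theorem \ref{thm: cbf} and Lemma \ref{lem: nklt}(1), $h_S(D)$ is seminormal. So the section descends to $h_S(D)$. By Serre vanishing, it extends to $T_S^+$ once $m$ exceeds a bound that does not depend on the family. We obtain $g\in R_m(S)$ with $g|_{S'}=u_{S'}$ for all strata $S'\subsetneq S$.

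In the notation of Lemma \ref{lem: trace}, put $u_T:=c_1/e$. By that lemma, its pullback to any stratum $S_1$ with center $T$ lies in $R_m(S_1)$, and has the prescribed restriction to each substratum with smaller center. Compatibility between strata with center $T$ is automatic.

\medskip

\noindent\textbf{Step 2.} Let $x$ be a closed point of a stratum $S$ with center $T$. By induction on $n:=\dim T$, we find a complete family such that $u_S$, as a section of $\Oo_S(-mA|_S)$, does not vanish at $x$.

Let $D$ be the union of the strata in $S$ whose centers have dimension $<n$. Suppose that $h_S(x)=h_S(x')$ for some $x'\in D$. Then a family that works for $x'$ also works for $x$, because $u_S$ is pulled back from $T_S^+$.

Otherwise, for $m$ sufficiently divisible, some section $g\in R_m(S)$ vanishes on $D$ but not at $x$. By Lemma \ref{lem: trace}(1), the relation
$$g^e=c_1g^{e-1}-\dots-(-1)^ec_e$$
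holds in the section ring of $-A|_S$. So some $c_j\in R_{jm}(S)$ does not vanish at $x$ as a section. Put $u_T:=c_j$, and put $u_{T'}:=0$ for all other centers of dimension $\leq n$. By Lemma \ref{lem: trace}, this is an admissible family of degree $jm$ and level $n$. Step 1 completes it.
\end{proof}

\section{Proof of Theorem \ref{thm: fg}}\label{sec: fg}

We now combine Propositions \ref{prop: termination} and \ref{prop: gluing}.

\begin{proof}[Proof of Theorem \ref{thm: fg}]
We use induction on $d:=\dim X$, the case $d=0$ being trivial. Let $R$ be the algebra in the statement. If $l=0$, then $R$ is a polynomial ring. If some $P_i$ dominates $Z$, then $R=\Oo(Z)$. So we may assume that $l>0$ and that all $P_i$ are vertical$/Z$. We are free to multiply all the $a_i$ by one positive rational number, because the two algebras are domains with a common Veronese subalgebra.

\medskip

\noindent\textbf{Step 1.} We reduce to Setup \ref{setup: birational}.

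Let $P_i$ lie over $Q_i$. By Theorem \ref{thm: cbf}, $a(Q_i,Z,B_Z,\Nn)<1$, and $R$ is the algebra defined by the $Q_i$ and the numbers $a_i/r_{P_i}$. If $\dim Z<d$, we conclude by induction, applied to $(Z,B_Z,\Nn)/Z$. So we may assume that $X\to Z$ is birational.

Discard, one at a time, any $P_i$ whose omission does not change $R$. Then the $P_i$ are distinct, and for each $i$ there are $0\neq g_i\in\Oo(Z)$ and $b_i>0$ such that
\begin{equation}\label{equ: irredundant}
\ord_{P_i}g_i<b_ia_i,\qquad \ord_{P_j}g_i\geq b_ia_j\quad\text{for }j\neq i.
\end{equation}
By Lemma \ref{lem: dlt}(1), there is a crepant $\Qq$-factorial dlt model $(Y,\Delta_Y,\Mm)$ on which every $P_i$ is a component of $\Delta_Y$. After rescaling the $a_i$ and $b_i$, we have $A:=\sum a_iP_i\leq\Delta_Y$. With $B:=\Delta_Y-A$, we are in Setup \ref{setup: birational}, and $R$ is the section ring of $-A$.

\medskip

\noindent\textbf{Step 2.} We arrange, in addition, that $-(A+F)$ is semi-ample for a $\Qq$-divisor $F\geq0$ with $\Supp F=\lfloor B\rfloor$.

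Let $0\neq v\in\Oo(Z)$ vanish on $\lfloor B\rfloor$. Replacing $(g_i,b_i)$ with $(g_i^nv,nb_i)$ for $n\gg0$ preserves \eqref{equ: irredundant}, so we may assume that each $g_i$ vanishes on $\lfloor B\rfloor$. No $P_j$ is a component of $\lfloor B\rfloor$. Thus, for $F:=\epsilon\lfloor B\rfloor$ with $\epsilon>0$ small and rational, the divisor
$$G_i:=\operatorname{div}(g_i)-b_i(A+F)$$
has exactly one negative coefficient, namely that of $P_i$.

The generalized pair $(Y,B-F,\Mm)$ is klt, and its log canonical divisor is $\sim_{\Rr,Z}-(A+F)$. By Lemma \ref{lem: perturb}(1) and \cite{BCHM10}, an MMP$/Z$ for it ends with a model $Y'$ on which $-(A'+F')$ is semi-ample. Primes denote images on $Y'$. This MMP is $G_i$-negative, so $G_i'\geq0$ would imply $G_i\geq0$. Hence no $P_i$ is contracted, and $R$ is still the section ring of $-A'$.

Now $(Y',B'+A',\Mm)$ is lc and $(Y',B'-F',\Mm)$ is klt. In particular, every lc place of $(Y',B',\Mm)$ has positive multiplicity in $F'$. Replace $(Y,B,\Mm)$ with a crepant $\Qq$-factorial dlt model of $(Y',B',\Mm)$ that extracts only lc places. Replace $A$ and $F$ with the pullbacks of $A'$ and $F'$. These have the required properties.

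\medskip

\noindent\textbf{Step 3.} We run an MMP all of whose steps meet $\lfloor B\rfloor$.

Choose a general $0\leq C_0\sim_{\Qq}-(A+F)$ such that $(Y,B+A+C_0,\Mm)$ is lc, and put $C:=A+C_0$. Then $C\sim_{\Qq}-F$, the support of $C$ contains no stratum, and $-A+C$ is nef$/Z$. Choose rational numbers $1=s_0>s_1>s_2>\cdots$ tending to $0$, with $s_1F\leq B$. We keep the same letters for the images of divisors on later models.

Suppose that we have reached a model in Setup \ref{setup: birational} on which $(Y,B+s_{j-1}C,\Mm)$ is lc and $-A+s_{j-1}C$ is nef$/Z$. This holds for $j=1$. The lc centers of $(Y,B+(s_{j-1}-s_j)C,\Mm)$ are strata of $(Y,B,\Mm)$, so they lie in $\Supp F$. Therefore
$$(Y,B-s_jF+(s_{j-1}-s_j)C,\Mm)$$
is klt, and its log canonical divisor is $\sim_{\Rr,Z}-A+s_{j-1}C$. By Lemma \ref{lem: perturb}(1) and \cite{BCHM10}, the $(K_Y+B-s_jF+\Mm_Y)$-MMP$/Z$ with scaling of $(s_{j-1}-s_j)C$ terminates. Each ray $\xi$ that it contracts satisfies $C\cdot\xi>0$ and $(-A+\lambda C)\cdot\xi=0$ for some $\lambda\in(s_j,s_{j-1}]$. Hence
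$$-A\cdot\xi<0,\qquad(-A+s_jC)\cdot\xi<0,\qquad F\cdot\xi<0.$$
By the first two inequalities, the resulting model satisfies our supposition for $j+1$.

Together, these steps form a $(K_Y+B+\Mm_Y)$-MMP$/Z$ with scaling of $C$. If it is infinite, its scaling numbers tend to $0$. By the third inequality, every flipping locus lies in $\Supp F=\lfloor B\rfloor$. So the MMP is finite by Proposition \ref{prop: termination}.

\medskip

\noindent\textbf{Step 4.} We conclude on the last model.

There, for all $j\gg0$, the divisor $-A-s_jF$ is nef$/Z$. It is semi-ample, because $(Y,B-s_jF,\Mm)$ is klt and birational over $Z$. So $-A$ is nef$/Z$, and its stable base locus lies in $\Supp F=\lfloor B\rfloor$. By Proposition \ref{prop: gluing}, $-A$ is semi-ample. The MMP of Step 3 does not change the section ring of $-A$, so $R$ is finitely generated.
\end{proof}

\section{Existence of the minimal model program}\label{sec: mmp}

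It remains to pass from rational to real coefficients. Theorem \ref{thm: fg} now holds in every dimension, so a variant of the usual projective bundle trick gives its multigraded form.

\begin{cor}\label{cor: multigraded}
Under the hypotheses of Theorem \ref{thm: fg}, set
$$I(m_1,\dots,m_l):=\{g\in\Oo(Z)\mid\ord_{P_i}g\geq m_i\text{ for all }i\}.$$
Then $\bigoplus_{\mathbf m\in\mathbb Z_{\geq0}^l}I(\mathbf m)$ is a finitely generated $\Oo(Z)$-algebra.
\end{cor}

\begin{proof}
Take the product of $(X,\Delta,\Mm)/Z$ with $\mathbb A^l$, and add the coordinate hyperplanes $(x_i=0)$ to the boundary. The result is lc, with trivial log canonical class over $Z\times\mathbb A^l$. On the product of a log resolution with $\mathbb A^l$, blow up $P_i\times(x_i=0)$. The exceptional divisor has log discrepancy $a(P_i,X,\Delta,\Mm)<1$, and its valuation sends $\sum g_{\mathbf k}x^{\mathbf k}$ to $\min_{\mathbf k}(\ord_{P_i}g_{\mathbf k}+k_i)$. Applying Theorem \ref{thm: fg} to these $l$ divisors, with all weights equal to $1$, we see that
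$$\bigoplus_{n\geq0}\ \bigoplus_{\mathbf k\in\mathbb Z_{\geq0}^l}I(n-k_1,\dots,n-k_l)\,x^{\mathbf k}$$
is finitely generated. The degrees $(n,\mathbf k)$ with all $k_i\leq n$ form a finitely generated monoid, so the corresponding Veronese subalgebra is finitely generated. It surjects onto the algebra in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: flip}]
Choose a general
$$0\leq A=\sum_{i=1}^lr_iP_i\sim_{\Rr,Z}-(K_X+B+\Mm_X)$$
such that $(X,B+A,\Mm)$ is lc, the $r_i$ are positive, and the $P_i$ are distinct prime divisors that are not $f$-exceptional. By Corollary \ref{cor: multigraded}, applied on an affine cover of $Z$, the $\Oo_Z$-algebra
$$\mathcal R:=\bigoplus_{\mathbf m\in\mathbb Z_{\geq0}^l}\Oo_Z\Bigl(-\sum m_if_*P_i\Bigr)$$
is finitely generated. For $\mathbf v\in\Qq^l_{>0}$, put $X_{\mathbf v}:=\Proj_Z\bigoplus_n\mathcal R_{n\mathbf v}$, the sum being over the $n\geq0$ with $n\mathbf v$ integral. By \cite[Lemma 6.2]{KM98}, $X_{\mathbf v}\to Z$ is a small birational contraction on which the transform of $-\sum v_iP_i$ is $\Qq$-Cartier and ample$/Z$.

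We now use the standard chamber argument of geometric invariant theory (cf.\ \cite{Tha96}). The variety $X_{\mathbf v}$ is the quotient of the $\mathbf v$-semistable locus of $\Spec_Z\mathcal R$ by the torus $\mathbb G_m^l$. Fix homogeneous generators of $\mathcal R$ on a finite affine cover of $Z$. A point is $\mathbf v$-semistable exactly when $\mathbf v$ lies in the cone spanned by the degrees of the generators that do not vanish at it. There are finitely many such cones, and each is defined by finitely many rational linear inequalities.

Let $\Pi$ be the smallest rational affine subspace of $\Rr^l$ containing $\mathbf r:=(r_1,\dots,r_l)$. A rational linear form that vanishes at $\mathbf r$ vanishes on $\Pi$. So all points of $\Pi$ near $\mathbf r$ lie in the same cones, and $X_{\mathbf v}$ is one and the same variety $X^+$ for all rational $\mathbf v\in\Pi$ near $\mathbf r$. Since $\mathbf r$ is a convex combination of such $\mathbf v$, the transform $-A^+$ of $-A$ is $\Rr$-Cartier and ample$/Z$.

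The map $X\dashrightarrow X^+$ extracts no divisor, so
$$K_{X^+}+B^++\Mm_{X^+}\sim_{\Rr,Z}-A^+.$$
Finally, $(X^+,B^++A^+,\Mm)$ is crepant to $(X,B+A,\Mm)$, and $A^+\geq0$. Hence $(X^+,B^+,\Mm)$ is lc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: mmp}]
Suppose that $K_X+B+\Mm_X$ is not nef$/U$. By \cite[Theorem 2.2.1]{CHLX23}, there is a contraction$/U$ $f: X\to Z$ of a negative extremal ray, and $-(K_X+B+\Mm_X)$ is ample$/Z$. If $\dim Z<\dim X$, then $f$ is a Mori fiber space and the program stops. Otherwise, Theorem \ref{thm: flip} provides the next lc generalized pair $(X^+,B^+,\Mm)/U$, and we continue with it.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Bir12]{Bir12} C.~Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{115} (2012), 325--368.

\bibitem[Bir20]{Bir20} C.~Birkar, \emph{On connectedness of non-klt loci of singularities of pairs}, arXiv:2010.08226.

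\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BZ16]{BZ16} C.~Birkar and D.-Q.~Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 283--331.

\bibitem[CHLX23]{CHLX23} G.~Chen, J.~Han, J.~Liu, and L.~Xie, \emph{Minimal model program for algebraically integrable foliations and generalized pairs}, arXiv:2309.15823.

\bibitem[FS23]{FS23} S.~Filipazzi and R.~Svaldi, \emph{On the connectedness principle and dual complexes for generalized pairs}, Forum Math. Sigma \textbf{11} (2023); arXiv:2010.08018.

\bibitem[Fuj00]{Fuj00} O.~Fujino, \emph{Abundance theorem for semi log canonical threefolds}, Duke Math. J. \textbf{102} (2000), 513--532.

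\bibitem[Fuj07]{Fuj07} O.~Fujino, \emph{Special termination and reduction to pl flips}, in Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007.

\bibitem[Fuj11]{Fuj11} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[FG14]{FG14} O.~Fujino and Y.~Gongyo, \emph{Log pluricanonical representations and the abundance conjecture}, Compos. Math. \textbf{150} (2014), 593--620.

\bibitem[HL23]{HL23} C.~D.~Hacon and J.~Liu, \emph{Existence of flips for generalized lc pairs}, Camb. J. Math. \textbf{11} (2023), 795--828.

\bibitem[HX13]{HX13} C.~D.~Hacon and C.~Xu, \emph{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013), 161--195.

\bibitem[HL22]{HL22} J.~Han and Z.~Li, \emph{Weak Zariski decompositions and log terminal models for generalized pairs}, Math. Z. \textbf{302} (2022), 707--741.

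\bibitem[Has19]{Has19} K.~Hashizume, \emph{Remarks on special kinds of the relative log minimal model program}, Manuscripta Math. \textbf{160} (2019), 285--314.

\bibitem[Has26]{Has26} K.~Hashizume, \emph{Addendum: On generalized canonical bundle formula and boundedness of complements in complex analytic setting}, arXiv:2606.30983.

\bibitem[Hu25]{Hu25} Z.~Hu, \emph{$P$-trivial MMP, Zariski decompositions and minimal models for generalised pairs}, arXiv:2501.07551.

\bibitem[HuL26]{HuL26} Z.~Hu and J.~Liu, \emph{Existence of the minimal model program for log canonical generalized pairs}, arXiv preprint, March 2026.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200}, Cambridge Univ. Press, 2013.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

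\bibitem[Lan26]{Lan26} A.~Landi, \emph{Finite generation of relative log canonical algebras of semi-dlt pairs}, arXiv:2609.36018.

\bibitem[LX23]{LX23} J.~Liu and L.~Xie, \emph{Semi-ampleness of NQC generalized log canonical pairs}, Adv. Math. \textbf{427} (2023), 109126.

\bibitem[LX25]{LX25} J.~Liu and L.~Xie, \emph{Relative Nakayama--Zariski decomposition and minimal models of generalized pairs}, Peking Math. J. (2025).

\bibitem[Mor20]{Mor20} J.~Moraga, \emph{Extracting non-canonical places}, Adv. Math. \textbf{375} (2020); arXiv:1911.00991.

\bibitem[Nak04]{Nak04} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, Math. Soc. Japan, 2004.

\bibitem[Tha96]{Tha96} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996), 691--723.

\end{thebibliography}

\end{document}
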